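# Simple purely real Hurwitz numbers in large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the number of generic real meromorphic functions with given real critical values, framed or not, when the genus tends to infinity at most linearly in the degree. We obtain the probability that the domain is separating and a limit law for the ovals of a separating domain. We also determine when real and complex simple Hurwitz numbers are logarithmically equivalent.

Fix $2n+2g-2$ points on the real line. Finitely many meromorphic functions of degree $n$ on curves of genus $g$ have these points as simple critical values, and some of these functions are real. Shapiro and Vainshtein [SV] studied the number of real ones for $g=0$. Kazarian, Lando and Natanzon [KLN], with the moduli of real curves in view, found a cut-and-join equation that computes such numbers for separating curves of any genus.

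That equation does not tell how large the numbers are or which real curves they typically count. We answer both questions when the genus grows together with the degree. The growth is governed by two solutions of a nonlinear integral equation on the space of arcs of $\mathbb{R}\mathrm P^1$. This equation hides a Hill operator, which lets us find all its positive solutions explicitly.

## 1 Definitions and main results

### 1.1 Generic purely real functions

A *real curve* is a connected compact Riemann surface $C$ with an antiholomorphic involution $\tau$. The components of the fixed set $C^\tau$ are its *ovals*. The curve is *separating* if $C\setminus C^\tau$ has two components, and a *framing* is a choice of one of them.

Fix $m=2n+2g-2$ distinct real numbers. Let $\tilde h_{g,n}$ count the real meromorphic functions of degree $n$, on real curves of genus $g$, having these critical values. Let $h_{g,n}$ count such functions on framed separating curves, and let $h^{\mathbb C}_{g,n}$ be the complex count. Each isomorphism class has weight $1/|\mathrm{Aut}|$. In the notation of [KLN],
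$$h_{g,n}=\sum_{a+b+2c=n}h^{\mathbb R}_{m;(1^a,1^b,1^c)}.$$

### 1.2 The functions entering the answer

Put $\mathcal S(z)=\sinh(z/2)/(z/2)$. For $x>0$ and $\kappa\ge0$ define
$$\gamma(t)=\frac1{2\pi}\int_{-\infty}^{\infty}\log\bigl(1+x|\mathcal S(\kappa+iy)|^2\bigr)\cos (ty)\,dy .$$
By Lemma 4.1 below, there is an $x_c>0$ such that for $0<x<x_c$ the equation
$$\gamma(0)=\kappa \tag{1}$$
has exactly two roots $\kappa_-<\kappa_+$, which merge at $x_c$. Let $\gamma_\pm$ be the corresponding functions. Define $A$, $\nu$ and $G_\pm$ by
$$w_\pm=e^{\kappa_\pm}-\gamma_\pm(1),\qquad A(x)=\int_x^{x_c}(w_+-w_-)\,dx,\qquad \nu(x)=-\frac{xA'(x)}{A(x)},$$
$$\int_0^\infty G_\pm(t)e^{-zt}dt=\frac1{z-\kappa_\pm}\exp\Bigl(-\int_0^\infty\gamma_\pm(t)e^{-zt}dt\Bigr).\tag{2}$$

Identify $\mathbb{R}\mathrm P^1$ with $\mathbb R/\mathbb Z$. Its arcs $[a,b]$, $a<b<a+1$, form a probability space $\mathcal A$ with measure $da\,db$. Let $K_\pm$ be the integral operator on $L^2(\mathcal A)$ whose kernel vanishes on intersecting arcs and equals $xG_\pm(\ell)G_\pm(\ell')$ on disjoint arcs separated by gaps of lengths $\ell,\ell'$. Write $\det_2(1-K)=\prod(1-\lambda)e^{\lambda}$, the product being over the eigenvalues of $K$, and put
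$$D_1(x)=\left|\frac{\det_2(1-K_-)}{\det_2(1-K_+)}\right|^{1/2},\qquad D_2(x)=\left(\frac{\det_2(1+K_-)}{\det_2(1+K_+)}\right)^{1/2}.$$

### 1.3 Statements

**Theorem 1.1.** *The function $\nu$ maps $(0,x_c)$ onto $(0,\infty)$, and $\nu'>0$. The functions $D_1,D_2$ are positive and continuous and tend to $1$ at $x_c$. Define $x$ by $\nu(x)=n/(g-1)$. For every $\theta>0$, as $g\to\infty$, uniformly in $n\ge g/\theta$,*
$$\tilde h_{g,n}\sim\frac{(2n+2g-2)!\,(g-2)!}{(2\pi)^{3/2}\sqrt{g\,x\nu'(x)}}\cdot\frac{D_1(x)}{x^nA(x)^{g-1}},\qquad h_{g,n}\sim2^{1-g}D_2(x)\,\tilde h_{g,n}.$$

In particular, the proportion $h_{g,n}/(2\tilde h_{g,n})$ of functions with a separating domain is asymptotic to $2^{-g}D_2(x)$.

**Theorem 1.2.** *Let $g\to\infty$ with $g/n$ in a compact subset of $(0,\infty)$. Let $b$ be the number of ovals of the domain of a function chosen uniformly among those counted by $h_{g,n}$. Then $(b-\log g)/\sqrt{\log g}$ converges in law to a standard normal variable.*

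For $g/n\to\infty$ we do not obtain an asymptotic equivalent. The following coarser estimate holds with no restriction on the genus.

**Theorem 1.3.** *As $n\to\infty$, uniformly in $g\ge0$, both $\log\tilde h_{g,n}$ and $\log(2^gh_{g,n})$ equal*
$$2n\log n+g\log\frac{4n^3}{27}+O\Bigl(n\log\bigl(2+\tfrac gn\bigr)+\frac g{\sqrt n}\Bigr),$$
*and*
$$\frac{\log\tilde h_{g,n}}{\log h^{\mathbb C}_{g,n}}=\frac{2n+3g}{2n+4g}+o(1).$$
*Thus the real and complex numbers are logarithmically equivalent if and only if $g=o(n)$.*

## 2 Comparison with earlier results

### 2.1 Enumerative results

Logarithmic equivalence of real and complex Hurwitz numbers in fixed genus was proved, under parity conditions, by Itenberg and Zvonkine [IZ] for polynomials and by Rau [R] for double Hurwitz numbers. When $g$ and $n$ both grow, the closest result we know is that of Ding, Li, Liu and Yan [DLLY]. It concerns double Hurwitz numbers and, in our case, gives the lower bound $(1+o(1))(2n+2g)\log n$ for the logarithm.

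On the complex side, Budzinski and Louf [BL] counted triangulations of linear genus up to a factor $e^{o(n)}$. Chapuy, Louf and Walsh [CLW] reached this precision for disconnected Hurwitz numbers and posed the connected case as a problem. Louf and Teyssier [LT] found an equivalent for $2g/n-\log n\to\infty$.

Our formulas can be tested in genus zero. Sections 3 and 4 show that $w_-=\sum_n n\,\tilde h_{0,n}x^{n-1}/(2n-2)!$. Expanding (1) gives
$$\kappa_-=x-\tfrac13x^2+\tfrac7{20}x^3-\tfrac{25}{84}x^4+\dots,\qquad w_-=1+x+\tfrac14x^2+\tfrac19x^3+\tfrac{29}{576}x^4+\dots,$$
which reproduces the numbers $2,20,406$ of [SV].

### 2.2 Methods

Theorem 1.1 is analogous to the enumeration of connected graphs by Bender, Canfield and McKay [BCM]. The reduction to graphs without vertices of valence one or two is due to Wright [W]; de Panafieu [dP] used it for linear excess. The principle that large graph sums are governed by a second critical point is Lipatov's [L]; see [BMW] for a rigorous finite-dimensional case. Our version, Proposition 5.2, is proved by the Laplace method on Wiener space, in the manner of [BA].

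## 3 A description by graphs

Below, $c$ and $c_1$ denote positive constants that may change from line to line, and $k=g-1$. The brackets $\langle\cdot,\cdot\rangle$ are bilinear.

### 3.1 Graphs with arcs on their edges

Let $w_j$ be the function on $\mathcal A^j$ equal to $1$ when the $j$ arcs are pairwise disjoint, and to $0$ otherwise. Put
$$w(\xi)=\sum_{j\ge0}\frac1{j!}\langle w_j,\xi^{\otimes j}\rangle,\qquad \xi\in L^2(\mathcal A).$$
The derivative $w^{(j)}(\xi)$ is a function on $\mathcal A^j$. It is bounded by $e^{\|\xi\|}$ and depends continuously on $\xi$ in the uniform norm.

**Proposition 3.1.** *We have*
$$\frac{\tilde h_{g,n}}{m!}=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\int_{\mathcal A^{E(\Gamma)}}\prod_{v}w_{\deg v}(\text{arcs of the edges at }v),$$
*where $\Gamma$ runs over connected multigraphs with $n$ vertices and $n+g-1$ edges. The same formula gives $h_{g,n}/m!$ if the vertices carry signs and adjacent vertices have opposite signs.*

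*Proof.* We use the model of states from [AN, N]; see [KLN, Sec. 4 and Appendix]. Number the $n$ discs over the upper half-plane. Over a noncritical real point, $\tau$ defines a partial matching of these discs. At a critical value one pair is inserted or deleted. Conversely, every closed walk of $m$ such steps prescribes a gluing of the discs to their mirror images, and hence a real function. A framing gives signs to the discs, matched discs having opposite signs.

For each maximal arc during which two discs stay matched, join them by an edge carrying this arc. The only constraint is that arcs at a common vertex are disjoint. For $m>0$, the curve is connected exactly when this graph is. The ends of the $m/2$ arcs are the critical values, and each way of assigning these to the ends corresponds to a subset of $\mathcal A^{m/2}$ of measure $1/m!$. ∎

### 3.2 Trees and cores

Put
$$\tilde F_g(x)=\sum_n\frac{\tilde h_{g,n}\,x^n}{(2n+2g-2)!},\qquad F_g(x)=\sum_n\frac{h_{g,n}\,x^n}{(2n+2g-2)!}.$$
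Let $\xi_-(x)$ be the generating function of trees hanging from a half-edge, viewed as a function of the arc on this half-edge. It is the power series solution of
$$\xi=x\,w'(\xi).\tag{3}$$
Iterating (3) from $0$ shows that $\xi_-$ lies below every nonnegative solution.

For $\xi\ge0$ put $K_\xi=xw''(\xi)$. The cube of this symmetric Hilbert–Schmidt operator has a positive kernel. By the Perron–Frobenius theorem, $\|K_\xi\|$ is a simple eigenvalue with a positive eigenfunction, and $-\|K_\xi\|$ is not an eigenvalue.

A *core* is a multigraph, possibly disconnected and with loops, all of whose valences are at least $3$. Its *excess* is the number of edges minus the number of vertices. For $\|K_\xi\|<1$, let $\tilde Z_k(x,\xi)$ be the following sum over cores of excess $k$, with weights $1/|\mathrm{Aut}|$. Place $xw^{(j)}(\xi)$ at each vertex of valence $j$, and contract along each edge with $\sum_{r\ge0}K_\xi^r$, omitting $r=0$ for loops. Define $Z_k(x,\xi)$ in the same way with signed vertices, allowing even $r$ between opposite signs and odd $r$ between equal signs.

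Remove the trees from a graph and suppress its bivalent vertices. This shows that $\tilde F_{k+1}(x)$ and $F_{k+1}(x)$ are the contributions of connected cores to $\tilde Z_k(x,\xi_-)$ and $Z_k(x,\xi_-)$. All the sums increase with $\xi$. Moreover, with or without tildes,
$$|F_{k+1}(z)|\le Z_k(x,\xi)\qquad\text{if } |z|=x,\quad |\xi_-(z)|\le\xi .\tag{4}$$

## 4 A description by Hill's operator

### 4.1 The roots of equation (1)

**Lemma 4.1.** *There is an $x_c\le3$ such that (1) has two simple roots for $x<x_c$, one double root $\kappa_c$ for $x=x_c$, and no roots for $x>x_c$. Near $x_c$, the roots are the values at $\pm\sqrt{x_c-x}$ of an analytic function with nonzero derivative at $0$. Also $2x(\cosh\kappa_\pm-1)\le3\kappa_\pm^2$.*

*Proof.* We have
$$|\mathcal S(\kappa+iy)|^2=\frac{2(\cosh\kappa-\cos y)}{\kappa^2+y^2}.$$
So the integrand of $\gamma(0)$ and its derivatives are $O(y^{-2})$, and $\gamma(t)$ is analytic in $(x,\kappa)$. The second derivative in $y$ integrates to zero. Computing the Laplacian of the integrand therefore gives
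$$\partial_\kappa^2\gamma(0)=\frac1{2\pi}\int\frac{4x|\mathcal S'|^2}{(1+x|\mathcal S|^2)^2}\,dy>0 .$$
Replacing $\cos y$ by $1$ gives $\gamma(0)\ge\sqrt{\kappa^2+2x(\cosh\kappa-1)}-\kappa$.

Thus $\gamma(0)-\kappa$ is strictly convex in $\kappa$, positive at $0$ and near infinity, and positive everywhere if $x>3$. Its derivative in $x$ is positive, and it is negative at $\kappa=1$ for small $x$. All the assertions follow. ∎

### 4.2 Positive solutions of equation (3)

**Proposition 4.2.** *Every nonnegative solution $\xi\in L^1(\mathcal A)$ of (3) is a smooth decreasing function of the length of the arc alone. It is determined by a root $\kappa$ of (1), and*
$$\xi(0)=\frac{\kappa^2}2+x\cosh\kappa,\qquad \Bigl(\int\xi\Bigr)^2=\kappa^2+2x(\cosh\kappa-1),\qquad w(\xi)=e^\kappa-\gamma(1).\tag{5}$$
*If $\kappa=\kappa_\pm$, then $K_\xi=K_\pm$.*

*Proof.* **I. A normal operator.** Let $G(s,t)$ be the part of $w(\xi)$ coming from arcs inside $(s,t)$. It is continuous, and (3) reads $\xi(a,b)=xG(b,a+1)$. Singling out the last or the first arc gives
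$$\partial_tG(s,t)=\int_s^tG(s,r)\xi(r,t)\,dr,\qquad \partial_sG(s,t)=-\int_s^t\xi(s,r)G(r,t)\,dr .$$
Hence $\xi$ is smooth on $a\le b\le a+1$, we have $\xi(a,a+1)=x$, and
$$\partial_b\xi(a,b)=-\int_b^{a+1}\xi(a,r)\xi(b,r)\,dr,\qquad \partial_a\xi(a,b)=\int_{b-1}^a\xi(r,a)\xi(r,b)\,dr .\tag{6}$$

On smooth functions on $\mathbb R$ define
$$M\psi(a)=\psi'(a)+\int_a^{a+1}\xi(a,b)\psi(b)\,db,\qquad M^t\psi(a)=-\psi'(a)+\int_{a-1}^a\xi(b,a)\psi(b)\,db .$$
Multiply these operators in either order and integrate by parts. The integral terms cancel by (6), leaving
$$MM^t=M^tM=-\partial^2+U-x(T+T^{-1}),\qquad U(a)=2\xi(a,a),\tag{7}$$
where $T$ is the shift by $1$. Since $M$ commutes with $T$ and with $MM^t$, it commutes with the Hill operator $-\partial^2+U$.

**II. The potential is constant.** Borg's theorem [Bo] states that a real periodic potential is constant if all its periodic and antiperiodic eigenvalues, except the lowest, are double. Suppose one of these eigenvalues is simple. Its real eigenfunction $\psi$ changes sign, and $M\psi$ is proportional to $\psi$.

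We may assume $\int_0^2\psi\ge0$. Choose $a_0$ with $\psi(a_0)<0$. A primitive of $\psi$ attains its minimum over $[a_0,\infty)$ at some $a>a_0$. Then $\psi(a)=0$, $\psi'(a)>0$, and $\int_a^b\psi\ge0$ for all $b>a$. By (6), $\xi(a,b)$ is positive and decreasing in $b$, so integration by parts gives $\int_a^{a+1}\xi(a,b)\psi(b)\,db\ge0$. Thus $M\psi(a)>0$, a contradiction.

So $U$ is constant, and $M$ commutes with $\partial^2$ and $T$. For real $y\notin\pi\mathbb Z$, the function $e^{iya}$ spans a joint eigenspace of these two operators. Hence $\int_0^1\xi(a,a+\ell)e^{iy\ell}d\ell$ does not depend on $a$, and $\xi=\xi(\ell)$.

**III. Factorization.** Let a hat denote the Laplace transform, $\xi$ being extended by zero, and put $L(z)=z-\hat\xi(z)$. Applying (7) to $e^{-za}$ gives
$$L(z)L(-z)=\Phi(z):=U-z^2-2x\cosh z .$$
The function $L$ increases on $\mathbb R$ and has one real zero $\kappa>0$. Hence $U=\kappa^2+2x\cosh\kappa$, which yields the first two formulas of (5).

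For $\operatorname{Re}z>\kappa$ we have $\operatorname{Re}L(z)>0$. In the strip $|\operatorname{Re}z|\le\kappa$ we have $\operatorname{Re}\Phi>0$, except at the simple zeros $\pm\kappa$. So $\kappa$ is the only zero of $L$ in $\operatorname{Re}z\ge-\kappa$.

The function $\log\bigl(L(z)/(z-\kappa)\bigr)$ is therefore holomorphic for $\operatorname{Re}z\ge0$ and equals $\kappa/z+O(z^{-2})$. Its real part at $iy$ is $\frac12\log(1+x|\mathcal S(\kappa+iy)|^2)$. The Schwarz formula gives
$$L(z)=(z-\kappa)e^{\hat\gamma(z)}.$$
This determines $\xi$, and letting $z\to+\infty$ gives (1). Since $G'=\xi*G$ and $G(0)=1$, we have $\hat G=1/L$. This is (2), and it identifies $K_\xi$.

Finally, counting configurations of $j$ arcs with one arc marked gives $w(\xi)=1+\sum_{j\ge1}\frac1j(\xi*1)^{*j}(1)$. The function $\sum_j\frac1j(\xi*1)^{*j}(t)$ has Laplace transform $-\log(L(z)/z)$. It therefore equals $(e^{\kappa t}-1)/t-\gamma(t)$, which proves the last formula of (5). ∎

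### 4.3 Nondegeneracy

**Proposition 4.3.** *For a nonnegative solution $\xi$, the operator $1+K_\xi$ is positive definite. If the corresponding root $\kappa$ is simple, then $1-K_\xi$ is invertible.*

*Proof.* By (3), for real $h\neq0$,
$$\langle\xi h,(1+K_\xi)\xi h\rangle=x\sum_{j\ge1}\frac1{j!}\int_{\mathcal A^j}w_j\,\xi^{\otimes j}\,(h_1+\dots+h_j)^2>0,$$
where $h_i$ is the value of $h$ on the $i$th arc. This proves the first claim.

The null space of $1-K_\xi$ is invariant under rotations. So it is spanned by functions $e^{i\omega a}\varphi(b-a)$ with $\omega\in2\pi\mathbb Z$. Step I of the preceding proof can be linearized: it shows that $\varphi$ is smooth and that (7) holds to first order. Applying the linearized identities to $e^{-za}$ gives
$$\hat\varphi(z)L(-z)+\hat\varphi(i\omega-z)L(z-i\omega)=-2\varphi(0)=\hat\varphi(z)L(i\omega-z)+\hat\varphi(i\omega-z)L(z).\tag{8}$$

We claim that $\varphi(0)=0$. Since $\xi$ is positive and decreasing, $\operatorname{Im}L(iy)=y+\int\xi(\ell)\sin (y\ell)\,d\ell>0$ for $y>0$. So $L(i\omega/2)\ne L(-i\omega/2)$ for $\omega\ne0$, and (8) at $z=i\omega/2$ proves the claim in this case.

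For $\omega=0$, (8) becomes
$$\frac{\hat\varphi(z)}{L(z)}+\frac{\hat\varphi(-z)}{L(-z)}=-\frac{2\varphi(0)}{\Phi(z)}.$$
In the right half-plane the first term is $O(z^{-2})$ and has a single pole, at $\kappa$, with residue $-2\varphi(0)/\Phi'(\kappa)$. If $\varphi(0)\ne0$, integration along the imaginary axis gives
$$-\frac{\Phi'(\kappa)}{2\pi}\int\frac{dy}{\Phi(iy)}=2 .$$
The left side equals $1+\partial_\kappa\gamma(0)$, so the root would be double. This proves the claim.

Now (8) gives $\hat\varphi(z)/L(z)=-\hat\varphi(i\omega-z)/L(i\omega-z)$. The two denominators have no common zero, so this function is entire. It tends to zero at infinity in both half-planes. Hence $\varphi=0$. ∎

Call an arc *short* if its length is at most $1/3$, and let $\chi$ be the indicator function of short arcs.

**Corollary 4.4.** *The series $\xi_-(z)$ converges uniformly for $|z|\le x_c$ and corresponds to the root $\kappa_-$. The number $\delta(x)=1-\|K_-\|$ is positive for $x<x_c$ and zero at $x_c$. For $n\ge1$, we have $[z^{n+1}]\xi_-\ge c\,n^{-3/2}x_c^{-n}\chi$.*

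*Proof.* Let $x_*$ be the radius of convergence of $\int\xi_-$. It is positive because $w_j\le1$, and $x_*\le x_c$ by Proposition 4.2. The coefficients of $\xi_-$ decrease with the length of the arc, so (5) gives uniform convergence for $|z|\le x_*$. The root is $\kappa_-$ by continuity from $x=0$.

Pair the identity $(1-K_-)\partial_x\xi_-=w'(\xi_-)$ with the positive eigenfunction of $K_-$. This gives $\delta>0$ for $x<x_*$.

By the implicit function theorem, $\xi_-$ continues across any boundary point $z$ with $\|zw''(\xi_-(z))\|<1$. Pringsheim's theorem therefore forces $\delta(x_*)=0$, and Proposition 4.3 gives $x_*=x_c$. At the other boundary points $|\xi_-(z)|<\xi_-(x_c)$, so these points are regular.

By (5) and Lemma 4.1, $\int\xi_-$ has a square root singularity at $x_c$. Its coefficients are positive, so by Darboux's theorem they are at least $cn^{-3/2}x_c^{-n}$. Keeping only trees whose root has one child, we get $[z^{n+1}]\xi_-\ge\frac19[z^n]\int\xi_-$ on short arcs. ∎

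## 5 A description by a Gaussian field

### 5.1 Sums over cores of large excess

Let $\mathcal H$ be a real separable Hilbert space. For $F(y)=\sum_j\langle f_j,y^{\otimes j}\rangle/j!$, with symmetric Hilbert–Schmidt tensors $f_j$, put $|F|_t=\sum_jt^j\|f_j\|/\sqrt{j!}$.

A *model* is a pair $(P,B)$. Here $P=\sum_{j\ge3}P_j$ is such a series, with homogeneous parts $P_j$ and all norms $|P|_t$ finite, and $B$ is a symmetric Hilbert–Schmidt operator. Convergence of models refers to these norms and to the Hilbert–Schmidt norm $\|B\|_2$.

Let $\mathcal Z_k(P,B)$ be the sum over cores of excess $k$, with weights $1/|\mathrm{Aut}|$, in which vertices carry the tensors of $P$, loops carry $B$, and other edges carry the identity. Put
$$s(y)=\frac{|y|^2}2-P(y),\qquad \Psi(y)=-\frac{|y|^2}2+\inf_{u>0}\Bigl(\sum_j|P_j(y)|u^{j-2}-2\log u\Bigr).$$

**Lemma 5.1.** *If $P\ne0$, then $\Psi$ attains its maximum. Let $y_0$ be a maximum point with all $P_j(y_0)\ge0$, and let the infimum be attained at $u_0$. Then $u_0y_0$ is a critical point of $s$ with critical value $u_0^2$.*

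*Proof.* Fix a large $\rho\ge1$. For a real sequence $X=(X_j)_{j\ge3}$ put
$$\|X\|=\sum\rho^j|X_j|,\qquad X(u)=\sum X_ju^{j-2},\qquad \bar\psi(X)=\inf_{0<u\le\rho}\Bigl(\sum|X_j|u^{j-2}-2\log u\Bigr).$$
The function $\bar\psi$ is $1$-Lipschitz. Let $\mathbf P=(P_j)_j$ and $\Psi_\rho(y)=-|y|^2/2+\bar\psi(\mathbf P(y))$. If the infimum in $\bar\psi$ is attained at $\rho$, the sum there is at most $2$. Hence
$$\Psi\le\Psi_\rho\le\max(\Psi,\,2-2\log\rho),$$
and for large $\rho$ the two functions have the same supremum and the same maximum points.

The map $\mathbf P$ takes weakly convergent sequences to norm convergent ones. Taking $u=|y|^{-3}$ shows that $\Psi_\rho\to-\infty$ as $|y|\to\infty$. So every maximizing sequence of $\Psi_\rho$ has a subsequence converging weakly to a maximum point. The norms must then converge too, so the convergence is strong.

Enlarge $\rho$ so that $\rho>u_0$. For $X$ near $\mathbf P(y_0)$, let $\psi(X)$ be the local minimum of $X(u)-2\log u$ near $u_0$. It is analytic in $X$, and $\psi\le\bar\psi$ with equality at $\mathbf P(y_0)$. So $y_0$ is a local maximum of
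$$\Xi(y)=-|y|^2/2+\psi(\mathbf P(y)).$$
Thus $-|y|^2/2+u^{-2}P(uy)-2\log u$ is stationary at $(y_0,u_0)$. This means that $s'(u_0y_0)=0$ and $s(u_0y_0)=u_0^2$. ∎

Call a model *regular* if:

- $\Psi$ has exactly two maximum points $\pm y_0$;
- $P_3(y_0)>0$ and all $P_j(y_0)\ge0$;
- $s''(u_0y_0)$ is invertible.

For a model close to a regular one, $s$ has a unique critical point near $u_0y_0$. Denote its critical value by $a$ and its Hessian by $H$.

**Proposition 5.2.** *Every model satisfies*
$$|\mathcal Z_k(P,B)|\le k^k\exp\bigl(k|P|_{2+\sqrt{\|B\|_2}}\bigr).\tag{9}$$
*If $k\to\infty$ and $(P,B)$ tends to a regular model, then*
$$\mathcal Z_k(P,B)\sim\frac{(k-1)!}{2\pi\,a^{k}}\;\frac{\exp\bigl(\tfrac12\operatorname{tr}B(1-H)\bigr)}{|\det_2H|^{1/2}} .$$

### 5.2 Proof of Proposition 5.2

**I. Gaussian representation.** Let $\zeta$ be the standard Gaussian process on $\mathcal H$, and let $\epsilon=k^{-1/2}$. Put $\Delta F=\operatorname{tr}(BF'')$ and
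$$[F]=\;:\!(e^{\epsilon^2\Delta/2}F)(\epsilon\zeta)\!:\,,$$
where colons denote Wick ordering. Let $X=[\mathbf P]$ and $I=[u^{2k}]e^{kX(u)}$. By Wick's formula,
$$\mathcal Z_k=k^k\,\mathbb E I .$$

Hypercontractivity [J, Ch. 5] gives $\|:\!\langle f,\zeta^{\otimes j}\rangle\!:\|_p\le p^{j/2}\sqrt{j!}\,\|f\|$ for $p\ge2$. With the binomial formula and $(2l-1)!!\le\sqrt{(2l)!}$, we obtain
$$\|[F]\|_p\le|F|_{\epsilon(\sqrt p+\sqrt{\|B\|_2})},\qquad |F(y+\cdot)|_t\le|F|_{t+|y|}.\tag{10}$$
Summing with weights $\rho^j$ gives the same bounds for sequence-valued functions such as $\mathbf P$.

Each monomial of $I$ has at most $2k$ factors $X_j$. Hölder's inequality and (10) with $p=4k$ therefore give $\|I\|_2\le\exp(k|P|_{2+\sqrt{\|B\|_2}})$. This proves (9).

Let $\Pi$ be an orthogonal projection of finite rank, and put $y=\epsilon\Pi\zeta$. Then $F(y)$ is $[F\circ\Pi]$ formed with $\Pi$ in place of $B$. Terms containing a contraction tend to zero with $\epsilon$, so for fixed $M\ge1$
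$$\|[F]-F(y)\|_{Mk}\le|F-F\circ\Pi|_{\sqrt M}+o(1).$$
By Markov's inequality, for any $M$ and $\alpha'>0$ we can choose $\Pi$ such that, for large $k$,
$$\Pr\bigl(\|[F]-F(y)\|>\alpha'\bigr)\le e^{-Mk}.\tag{11}$$
This remains true if $F$ depends on $k$ and converges.

**II. Localization.** Write the critical point of $s$ as $u_*y_*$ with $u_*=\sqrt a$. Then $\Xi'(y_*)=0$ and $\Xi(y_*)=-1-\log a$. Expand at $y_*$:
$$\mathbf P=\mathbf P(y_*)+F_1+F_2+F_3,$$
where $F_1$ and $F_2$ are the linear and quadratic terms and $F_3$ is the remainder. For a small $\alpha>0$ put
$$\mathcal R=\|[F_1]\|^3+\|[F_2]\|^{3/2}+\|[F_3]\|,\qquad \Omega=\{\mathcal R\le\alpha\}.$$
The symmetry $\zeta\mapsto-\zeta$ preserves $I$. It takes $\Omega$ to a disjoint event $\Omega'$, since it changes the sign of $X_3$. We show that the complement of $\Omega\cup\Omega'$ contributes $O(e^{-ck}(ea)^{-k})$ to $\mathbb EI$.

By the bound on $\|I\|_2$, we may discard events of probability $O(e^{-Mk})$ for a large $M$. So we may assume that $|y|$ is bounded and that the differences in (11) are at most $\alpha'$, for $\mathbf P$, the $F_i$ and their reflections.

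For small $\alpha'$, outside $\Omega\cup\Omega'$ the point $y$ then avoids neighbourhoods of $\pm y_0$ that depend only on $\alpha$. By the proof of Lemma 5.1, we have $\Psi_\rho(y)\le\Xi(y_*)-3c$ there, with $c$ independent of $\alpha'$ and $\Pi$. Take $\alpha'<c$. Cauchy's inequality gives
$$|I|\le e^{k\bar\psi(X)}\le\exp k\bigl(|y|^2/2+\Xi(y_*)-2c\bigr).$$
The density of $y$ is $e^{-k|y|^2/2}$ times a fixed power of $k/2\pi$. Integration over a bounded set proves the claim.

**III. The local contribution.** On $\Omega$, the sequence $X$ is close to $\mathbf P(y_0)$. Since $P_3(y_0)>0$ and all $P_j(y_0)\ge0$, we have $\operatorname{Re}X(ue^{it})\le X(u)-ct^2$ for $u$ near $u_0$ and $|t|\le\pi$. The saddle point method gives, uniformly on $\Omega$,
$$I\sim\bigl(2\pi k\,d(X)\bigr)^{-1/2}e^{k\psi(X)},$$
where $d(X)$ is the value of $(u\partial_u)^2X$ at the saddle point.

Shift $\zeta$ by $y_*/\epsilon$. The Cameron–Martin density is $\exp(-k|y_*|^2/2-\sqrt k\langle y_*,\zeta\rangle)$. The terms linear in $\zeta$ cancel because $\Xi'(y_*)=0$, and the total exponent becomes
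$$k\Xi(y_*)+Q+O(k\mathcal R).$$
Here, with $d=d(\mathbf P(y_*))$,
$$Q=\tfrac12:\!\langle\zeta,(1-H)\zeta\rangle\!:+\tfrac12\operatorname{tr}B(1-H)-\frac{\langle Hy_*,\zeta\rangle^2}{2d}.$$

The identity $(j-2)^2=j(j-1)-3j+4$ gives $d=-\langle y_*,Hy_*\rangle-4$. The operator
$$-\Xi''(y_*)=H+d^{-1}Hy_*\otimes Hy_*$$
is therefore invertible, since $1+\langle y_*,Hy_*\rangle/d=-4/d\ne0$. It is positive definite for the limiting model, where $y_*$ is a local maximum, and hence for large $k$. Consequently $e^Q$ is bounded in some $L^p$ with $p>1$, and
$$\mathbb Ee^Q=\bigl(4|\det\nolimits_2H|/d\bigr)^{-1/2}\exp\bigl(\tfrac12\operatorname{tr}B(1-H)\bigr).$$

After the shift, (10) gives $\|\mathcal R\|_p\le c_1(p/k)^{3/2}$ for $2\le p\le k$. So $k\mathcal R\to0$ in probability. Given $M\ge2$, Markov's inequality with $p=Mt$ yields
$$\Pr(k\mathcal R>t)\le\bigl(c_1M^{3/2}\sqrt{t/k}\bigr)^{Mt}\le e^{-Mt},\qquad 1\le t\le\alpha k,$$
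if $\alpha$ is small enough. Hence $e^{Q+O(k\mathcal R)}1_\Omega$ is uniformly integrable for small $\alpha$, and
$$\mathcal Z_k\sim2k^k(2\pi kd)^{-1/2}(ea)^{-k}\,\mathbb Ee^Q .$$
Stirling's formula completes the proof. ∎

## 6 Proofs of the main theorems

Fix $x_0\in(0,x_c)$. All estimates in this section are uniform for $x\ge x_0$.

### 6.1 The generating functions

In the unframed case take
$$\mathcal H=L^2(\mathcal A),\qquad R=\delta^{1/2}(1-K_-)^{-1/2},\qquad B=K_-.$$
In the framed case take $\mathcal H=L^2(\mathcal A)^2$ and
$$R(y_1,y_2)=\delta^{1/2}\bigl((1-K_-)^{-1/2}y_1+i(1+K_-)^{-1/2}y_2\bigr),\qquad B=K_-\oplus(-K_-).$$
In both cases put
$$P_j(y)=\frac{x\,\delta^{j-3}}{j!}\operatorname{Re}\langle w^{(j)}(\xi_-),(Ry)^{\otimes j}\rangle .$$
The sum and the difference of $(1-K_-)^{-1}$ and $(1+K_-)^{-1}$ are twice the even and odd parts of $\sum K_-^r$. Hence $\mathcal Z_k(P,B)$ equals $\delta^{3k}\tilde Z_k(x,\xi_-)$ in the first case and $(2\delta^3)^kZ_k(x,\xi_-)$ in the second.

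The models extend continuously to $x_c$. There $Ry=\langle v,y_1\rangle v$, where $v$ is the positive unit eigenfunction of $K_-$ (and $y_1=y$ in the unframed case).

**Lemma 6.1.** *These models are regular for $0<x\le x_c$. For $x<x_c$, equation (3) has a second nonnegative solution $\xi_+$.*

*Proof.* At $x_c$ we have $P=c\langle v,y_1\rangle^3$. The maximum points are $\pm\sqrt6\,v$, and $H=1-2v\otimes v$.

For $x<x_c$ use the coordinate $\eta=\delta Ry$, so that
$$\delta^3|y|^2=\|\eta\|^2-\operatorname{Re}\langle\eta,K_-\eta\rangle .\tag{12}$$
For real $\eta$ we have $\delta^3s(y)=S(\xi_-+\eta)-S(\xi_-)$, where $S(\xi)=\|\xi\|^2/2-xw(\xi)$.

Replacing $\eta$ by $|\eta|$ does not increase (12) and does not decrease any $|P_j|$. So if $\eta$ is a maximum point of $\Psi$, then so is $|\eta|$. By Lemma 5.1, $\xi_+=\xi_-+u_0|\eta|$ is a second nonnegative solution of (3). By Proposition 4.2 it is unique and corresponds to $\kappa_+$. Since $u_0^2$ is the critical value, $|\eta|$ is unique as well.

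The inequality $|\eta|\ge K_-|\eta|$ shows that $|\eta|>0$. Equality in (12) then forces the phases of $\eta$ on almost all pairs of disjoint arcs to be mutually inverse. Triples of disjoint arcs show that the phase is $\pm1$, and positivity of $K_-^3$ shows that it is constant.

Finally,
$$H=(1-K_-)^{-1/2}(1-K_+)(1-K_-)^{-1/2}.$$
In the framed case there is a second block, with $-K_\pm$ in place of $K_\pm$. Proposition 4.3 shows that $H$ is invertible. ∎

When $x$ varies slightly, the nearby critical point of $s$ gives a real solution of (3) other than $\xi_-$. It is uniformly close to a positive solution, so it is again $\xi_+$. Thus $a$ and $H$ are continuous on $(0,x_c]$. Since $\frac d{dx}S(\xi_\pm)=-w_\pm$ and $\delta(x_c)=0$, we get $a\delta^3=A$.

We also have, in the unframed case,
$$\det\nolimits_2H\cdot e^{-\operatorname{tr}B(1-H)}=\frac{\det_2(1-K_+)}{\det_2(1-K_-)},$$
and likewise for the second block. This identity is immediate in finite rank and extends by continuity. At $x_c$ the left side is $-1$ for the first block and $1$ for the second. This proves the claims about $D_1$ and $D_2$.

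Proposition 5.2 applies uniformly on $[x_0,x_c]$, by compactness. In particular $\mathcal Z_i\le c_1(i-1)!\,a^{-i}$ for all $i\ge1$. Disconnected cores contribute at most $\sum_{i=1}^{k-1}\mathcal Z_i\mathcal Z_{k-i}=O(\mathcal Z_k/k)$. Therefore, uniformly in $x_0\le x<x_c$,
$$\tilde F_{k+1}(x)\sim\frac{(k-1)!}{2\pi}\,\frac{D_1(x)}{A(x)^k},\qquad F_{k+1}(x)\sim2^{-k}D_2(x)\tilde F_{k+1}(x).\tag{13}$$

We record the behaviour of $A$ at the two ends. The difference $w_+-w_-$ is an odd analytic function of $\sqrt{x_c-x}$. It is at least $\int(\xi_+-\xi_-)$, so its linear term is nonzero by (5). Hence $A$ is $(x_c-x)^{3/2}$ times an analytic function positive at $x_c$. It follows that $\nu\to\infty$ at $x_c$ and that $\delta^2/(x_c-x)$ has a positive limit there.

As $x\to0$, Lemma 4.1 and $|\gamma(1)|\le\gamma(0)=\kappa$ give $xw_+=O(\log^2x)$. Hence
$$A(x)=O(|\log x|^3).\tag{14}$$

### 6.2 Proof of Theorem 1.1

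The argument is the same with and without tildes.

**Lemma 6.2.** *For large $k$ and $|t|\le\pi$, we have $|F_{k+1}(xe^{it})|\le c_1(1+ct^2/\delta^4)^{-ck}F_{k+1}(x)$.*

*Proof.* Let $z=xe^{it}$. Expand $\xi_-(x)^2-|\xi_-(z)|^2$ as a double series with nonnegative terms, and keep the terms containing $[z^1]\xi_-=1$. By Corollary 4.4, their sum is at least
$$c\chi\sum_{n\ge1}n^{-3/2}(x/x_c)^n(1-\cos nt)\ge c\chi\Bigl(\operatorname{Re}\sqrt{1-z/x_c}-\sqrt{1-x/x_c}\Bigr).$$
Since $\delta^2$ is comparable to $x_c-x$, this gives
$$|\xi_-(z)|\le\xi_\beta:=\xi_-(x)-\beta\delta\chi,\qquad \beta=(1+ct^2/\delta^4)^{1/4}-1 .$$
By (4), it suffices to prove that $Z_k(x,\xi_\beta)\le c_1(1+\beta)^{-ck}Z_k(x,\xi_0)$ whenever $\xi_\beta\ge0$.

For small $\beta$, form the model of Section 6.1 from $\xi_\beta$, keeping $\delta$. Since $\|K_{\xi_\beta}-K_-\|=O(\beta\delta)$, it tends to the original model as $\beta\to0$, uniformly in $x$. If $\eta$ is its critical point, then
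$$\partial_\beta a=x\delta^{-2}\bigl\langle w'(\xi_\beta+\eta)-w'(\xi_\beta)-w''(\xi_\beta)\eta,\ \chi\bigr\rangle .$$
This expression is continuous up to $x_c$. At $\beta=0$ it is at least $\frac x2\langle w_3,\chi\otimes(\eta/\delta)^{\otimes2}\rangle$, which is positive, also at $x_c$. So Proposition 5.2 bounds the ratio $Z_k(x,\xi_\beta)/Z_k(x,\xi_0)$ by $c_1e^{-ck\beta}$ for small $\beta$. Monotonicity extends this bound to any bounded range of $\beta$.

For large $\beta$, use the pointwise inequality $K_{\xi_\beta}\le K_--x\beta\delta\,w_3(\chi,\cdot,\cdot)$. Test it on the positive unit eigenfunction of $K_{\xi_\beta}$, which ranges over a compact set of positive functions. This gives $1-\|K_{\xi_\beta}\|\ge c\beta\delta$. Form the model with this number in place of $\delta$, so that $\|R\|\le1$. Then (9) gives $Z_k(x,\xi_\beta)\le(c_1k)^k(\beta\delta)^{-3k}$, while $Z_k(x,\xi_0)\ge(ck)^k\delta^{-3k}$. ∎

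Let $N$ be the random integer with $\Pr(N=n)=x^n[z^n]F_{k+1}(z)/F_{k+1}(x)$, and put
$$Y=\delta^2\bigl(N-k\nu(x)\bigr)/\sqrt k.$$
Consider any sequence along which $k\to\infty$ and $x$ converges in $[x_0,x_c]$. By the behaviour of $A$ at $x_c$, the quantity $\delta^4x\nu'(x)$ has a finite limit $\sigma^2$, and $(x\partial_x)^3\log A=O(\delta^{-6})$. Hence (13) gives $\mathbb Ee^{tY}\to e^{\sigma^2t^2/2}$ for all real $t$. So $\sigma^2\ge0$ and $\mathbb Ee^{itY}\to e^{-\sigma^2t^2/2}$.

Lemma 6.2 bounds $|\mathbb Ee^{itY}|$ by $c_1/(1+t^2)$ for $|t|\le\pi\sqrt k/\delta^2$. This excludes $\sigma=0$. Taking $x$ constant, we get $\nu'>0$. Then (14) forces $\nu(0+)=0$, so $\nu$ is onto $(0,\infty)$.

If $k\nu(x)=n$, Fourier inversion and dominated convergence give
$$\Pr(N=n)\sim\bigl(2\pi k\,x\nu'(x)\bigr)^{-1/2}.$$
The condition $n\ge g/\theta$ keeps $x$ away from $0$. Together with (13), this proves Theorem 1.1. ∎

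### 6.3 Proof of Theorem 1.2

We use the following theorem of Budzinski, Curien and Petri [BCP]. Take oriented polygons with $2q$ sides in total, including $o(\sqrt q)$ monogons and $o(q)$ digons, and glue the sides by a uniformly random pairing into an oriented surface. Then the number of vertices is asymptotically normal with mean and variance $\log q$.

Now $x$ stays in a compact subset of $(0,x_c)$, so we omit the rescaling by $\delta$. Choose a signed core with its arcs, paths and trees, with probability proportional to its weight in $Z_k(x,\xi_-)$. By Sections 6.1 and 6.2, the event that it is connected and has $n$ vertices in all has probability at least $c/\sqrt k$. Conditioning on this event gives the uniform law on framed functions.

The chosen half of the curve is an oriented thickening of the core. The cyclic order at a vertex is that of its arcs, reversed if the vertex is negative. The ovals are the boundary components.

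**I. Special edges.** On pairs of short arcs, the coefficients of $x^3$ and $x^4$ in the kernels of $K_-^2$ and $K_-^3$ are bounded below by a constant $c_0>0$. So from the operator on each edge, whatever the signs, we can split off the summand
$$c_0(x^3+x^4)\,\chi\otimes\chi,$$
leaving nonnegative coefficients. Call the edges carrying this summand *special*, and let $q$ be their number. Given everything else, the special half-edges are paired uniformly, and each special edge independently contributes $3$ or $4$ to the degree.

Put $\lambda=2c_0(x^3+x^4)$, with $c_0$ small. Write $\eta=\eta_1+i\eta_2$ in the framed model. The splitting amounts to writing
$$\eta_1=\eta_1'+\sqrt\lambda\,\omega\chi,$$
where $\eta_1'$ has covariance $(1-K_-)^{-1}-\lambda\chi\otimes\chi$ and $\omega$ is one more coordinate of $\mathcal H$. Put $\eta_*=\xi_+-\xi_-$ and $\chi'=(1-K_-)\chi$. At the critical point, $\omega=\sqrt\lambda\langle\chi',\eta_*\rangle>0$.

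Weighting each special edge by $e^{-t}$ therefore raises the critical value at a positive rate. Proposition 5.2 gives $\mathbb Ee^{-tq}\le c_1e^{-ctk}$ for a small fixed $t$. Thus $ck\le q\le3k$ outside an event of exponentially small probability.

**II. Polygons.** Cut the surface across the special edges. Regard a boundary component containing $p\ge0$ cuts as a $p$-gon, and let $b_p$ be the number of $p$-gons. The number of ovals is $b_0$ plus the number of vertices obtained by gluing the other polygons. We claim that
$$\mathbb E\prod_{p\ge0}(1+\varepsilon^p)^{b_p}=O(1),\qquad \varepsilon=k^{-1/3}.\tag{15}$$

Let $\eta_1'$ and $\eta_2$ take values in Hermitian $2\times2$ matrices, with the same covariances in each orthonormal coordinate. Put $\eta_1=\eta_1'+\sqrt\lambda\,\omega\chi\operatorname{diag}(1,\varepsilon)$. In $P_j$, replace the product of the values of $\eta$ by the trace of their product in cyclic order. On loops, omit the identity as before. By Wick's formula each $p$-gon acquires the factor $1+\varepsilon^p$. So the expectation in (15) is the ratio of the new sum $\mathcal Z_k$ to the old one.

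The new model is regular at $\varepsilon=0$. To see this, minimize its quadratic form over $\omega$ for fixed $\eta$. The result is the matrix version of (12) plus a positive multiple of
$$|\langle\chi',\eta_1\rangle|^2-\langle\chi',(\eta_1)_{11}\rangle^2,\tag{16}$$
where $|\cdot|$ is the Hilbert–Schmidt norm of a matrix. The trace of a product of two or more matrices is bounded by the product of their norms. The proof of Lemma 6.1 therefore shows that a maximum point is $\eta_*$ times a constant Hermitian matrix, and that (16) vanishes there. So the two critical points in question are $\pm\eta_*\operatorname{diag}(1,0)$.

The Hessian splits into three blocks. The block of the entry $(1,1)$ is the old Hessian. The block of the entry $(2,2)$ receives nothing from $P$. In the off-diagonal entries $\eta_{12}=\varphi$ and $\eta_{21}=\bar\psi$, it is the sum of the contribution of (16) and
$$\|\varphi\|^2+\|\psi\|^2-2\operatorname{Re}\langle\varphi,K'\bar\psi\rangle,$$
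where $K'$ has kernel $xG_-(\ell)G_+(\ell')$ on disjoint arcs. The identity $G_+-G_-=G_-*\eta_**G_+$ shows that $K'$ and its transpose fix $\eta_*$. By Perron–Frobenius, the last form is nonnegative and vanishes only on multiples of $(\eta_*,\eta_*)$. On these (16) is positive. This proves regularity.

At the old critical point, passing from $0$ to $\varepsilon$ changes $s$ by $O(\varepsilon^3)$ and $s'$ by $O(\varepsilon^2)$, because $P$ starts in degree three. So the critical value changes by $O(\varepsilon^3)=O(1/k)$, and Proposition 5.2 gives (15).

**III. Conclusion.** By (15), the variables $b_0$, $b_1/k^{1/3}$ and $b_2/k^{2/3}$ are bounded in probability. Given everything except the degrees contributed by the special edges, the total degree equals $n$ with probability at most $c_1/\sqrt q$. So the three variables remain bounded in probability, and $q\ge ck$ remains typical, after conditioning on the degree. For the same reason disconnected cores remain negligible.

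This conditioning leaves the pairing uniform. The theorem of [BCP] now applies, with $\log q=\log g+O(1)$. ∎

## Appendix

Here we prove Theorem 1.3, using the closed walks from the proof of Proposition 3.1.

Let $u_j$ be the number of ways to add a pair to a matching with $j$ pairs, multiplied by the number of ways to delete a pair from the result. Then
$$u_j=(j+1)\binom{n-2j}2\le\frac{(n+2)^3}{27}.$$
In the framed case, with $n^\pm$ discs of each sign, $u_j=(j+1)(n^+-j)(n^--j)$ is at most half of this bound. The adjacency operator of the graph of matchings has norm at most $2\max\sqrt{u_j}\le\varrho$, where $\varrho^2=4(n+2)^3/27$ in the unframed case and half of this in the framed case.

**Upper bound.** In a connected walk, each of the $j\le n/2$ initial pairs is deleted at some step. There are at most $(n^2m^2)^j/j!$ ways to choose these pairs together with their first deletions and last insertions. Erasing the corresponding arcs leaves a walk of length $m-2j$ from the empty matching to itself. Hence
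$$n!\,\tilde h_{g,n}\le\sum_{j\le n/2}\frac{(n^2m^2)^j}{j!}\varrho^{m-2j}\le\varrho^m(c_1m/n)^n .$$
In the framed case the signs add a factor $2^n$.

**Lower bound.** Choose a Hamiltonian path on the discs, with alternating signs in the framed case, and split its edges alternately into two matchings. Insert and then delete the first matching, each in any order, and do the same with the second. This gives $n!\,n^{2n}e^{O(n)}$ connected walks of length $2n-2$.

Continue with any walk of length $2g$ from the empty matching to itself. Such walks are counted by Dyck paths in which a rise from height $j$ has weight $u_j$. For $g\le n/6$, the path with one peak contributes $n^{3g}e^{O(n)}$.

For larger $g$, rise to height $\lfloor n/6\rfloor$, concatenate arbitrary Dyck paths of semilength $\lfloor n^{2/3}\rfloor$ and one shorter path, and descend. In the middle part $4u_j=\varrho^2(1+O(n^{-2/3}))$. The asymptotics of the Catalan numbers gives at least $\varrho^{2g}e^{-O(n+g/\sqrt n)}$ walks. This proves the first assertion.

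**The complex numbers.** Put $B_n(t)=n^2\sum_gh^{\mathbb C}_{g,n}t^{2g}/(2n+2g-2)!$. The Toda equation, predicted in [P] and proved in [O], states that
$$\sum_nB_nx^n=x\exp\Bigl(\sum_n\mathcal S(nt)^2B_nx^n\Bigr).$$
So $B_n$ is a sum over rooted trees with $n$ vertices, with weights $1/|\mathrm{Aut}|$, of the products $\prod_v\mathcal S(n_vt)^2$. Here $v$ runs over the non-root vertices and $n_v$ is the size of the subtree of $v$.

Coefficientwise, $\cosh(t/3)\le\mathcal S(t)^2\le e^t$. Keeping only the path for the lower bound, we get, again coefficientwise,
$$2^{-n}\cosh\bigl(n(n-1)t/6\bigr)\le B_n(t)\le e^ne^{n^2t}.$$
Hence $\log h^{\mathbb C}_{g,n}=(2n+4g)\log n+O(n+g)$, which proves the second assertion. ∎
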